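\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\title{A short construction of approximate kink-kink solutions\\ for the $\phi^{6}$ model at low speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moutinho proved that the $\phi^{6}$ model in dimension $1+1$ has approximate solutions which describe an elastic collision of two kinks with small speed $v$, up to an error of arbitrarily high order in $v$. We give a short and elementary proof. The shape of a kink and the force acting on it are constructed as functions of its position, by repeating one explicit correction, and the equation of motion is solved once, at the end. The resulting error bound has no logarithmic factor. We also correct a constant in the formula for the shift caused by the collision.
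\end{abstract}

\section{Introduction}

The $\phi^{6}$ model is the nonlinear wave equation
\begin{equation}\label{eq}
\partial_{t}^{2}\phi-\partial_{x}^{2}\phi+U'(\phi)=0,\qquad U(\phi)=\phi^{2}(1-\phi^{2})^{2},\qquad (t,x)\in\R\times\R .
\end{equation}
Its vacua $-1,0,1$ are joined by the stationary solutions
\[
H_{0,1}(x)=\frac{e^{\sqrt2x}}{\sqrt{1+e^{2\sqrt2x}}},\qquad H_{-1,0}(x)=-H_{0,1}(-x),
\]
called kinks, which can be set in motion by a Lorentz transformation. We abbreviate $H=H_{0,1}$. Then $H'=\sqrt2H(1-H^{2})$ and $H''=U'(H)$. By the first identity, each $H^{(j)}$ with $j\geq1$ is $H'$ times a polynomial in $H$, so
\begin{equation}\label{kink}
|H^{(j)}|\lesssim_{j}H'\leq\sqrt2H,\qquad H(x)\leq\min\big(1,e^{\sqrt2x}\big),\qquad H'(x)\asymp\min\big(e^{\sqrt2x},e^{-2\sqrt2x}\big).
\end{equation}
It also gives $\norm{H'}_{L^{2}}^{2}=\int_{0}^{1}\sqrt2\,\eta(1-\eta^{2})\,d\eta=\frac{1}{2\sqrt2}$.

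A kink $H_{-1,0}$ on the left and a kink $H_{0,1}$ on the right repel each other with a force that is exponentially small in their distance; see \cite[Appendix B]{Manton}. Their collisions were studied numerically in \cite{GKL}. Chen and Jendrej \cite{CJ} constructed solutions which approach a sum of moving kinks as $t\to+\infty$. Jendrej, Kowalczyk and Lawrie \cite{JKL} classified the kink-antikink pairs with zero asymptotic speed. For the quartic gKdV equation, collisions were described by Martel and Merle \cite{MM1,MM2} by means of accurate approximate solutions.

In \cite{M1}, Moutinho constructed approximate solutions of \eqref{eq}, of every order in $v$, for the collision of two kinks with small speed $v$. They are the starting point of his proof \cite{M2} that the collision is elastic up to any power of $v$. The construction expands the interaction terms into sums of products of a function of time and a function of space. This requires a Separation Lemma, spaces of functions holomorphic in $e^{\pm\sqrt2x}$, and a study of the inverse of the linearized operator on these spaces. At each order, the path of the kinks is corrected by solving a differential equation in time, and all terms are expanded again around the new path. The same scheme is used in \cite{M3} for Schr\"odinger equations. We know of no other proof of the main theorem of \cite{M1}.

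The purpose of this paper is to prove that theorem without these steps. We use only calculus and the existence and uniqueness theorem for ordinary differential equations.

From \cite{M1} we keep the odd ansatz, with a correction attached to each kink, and the use of the operator linearized at one kink. The leading term of the force is computed there too. Two other ideas come from earlier work. The first is to let the profiles depend on the modulation parameters, and to correct the profiles and the law of the parameters together. It was used for two solitons by Krieger, Martel and Rapha\"el \cite{KMR}, which is the closest precedent that we know for our method, and in \cite{MM2}. It is also standard for slow manifolds; see \cite{KW}. The second is to give each wave its own equation by sharing out the interaction terms, as was done for parabolic problems in \cite{BST,Wright}; compare also \cite[Section 4]{HL}. What is particular to the present proof is that, with the choices described in Subsection \ref{org}, one parameter suffices and no expansion beyond the leading order is needed.

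\subsection{Main Results}

\begin{definition}
For $\phi\in C^{2}(\R^{2})$, let $\Lambda(\phi)=\partial_{t}^{2}\phi-\partial_{x}^{2}\phi+U'(\phi)$.
\end{definition}

\begin{theorem}\label{main}
For every integer $k\geq2$ there is $\delta(k)>0$ such that, for $0<v<\delta(k)$, there are a function $\phi_{k}(v,t,x)$, smooth in $(t,x)$, and a number $e_{v,k}$ with the following properties. Put
\begin{align*}
K^{+}(t,x)&=H_{0,1}\left(\frac{x-vt}{\sqrt{1-v^{2}}}\right)+H_{-1,0}\left(\frac{x+vt}{\sqrt{1-v^{2}}}\right),\\
K^{-}(t,x)&=H_{0,1}\left(\frac{x+vt-e_{v,k}}{\sqrt{1-v^{2}}}\right)+H_{-1,0}\left(\frac{x-vt+e_{v,k}}{\sqrt{1-v^{2}}}\right).
\end{align*}
Then, for every $s\geq0$,
\begin{equation}\label{limits}
\lim_{t\to\pm\infty}\Big(\norm{\phi_{k}-K^{\pm}}_{H^{s}_{x}}+\norm{\partial_{t}\phi_{k}-\partial_{t}K^{\pm}}_{H^{s}_{x}}\Big)=0,
\end{equation}
and
\begin{equation}\label{shift}
\left|e_{v,k}-\frac{1}{\sqrt2}\ln\frac{2}{v^{2}}\right|\leq C(k)\,v .
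\end{equation}
Moreover, for all $s\geq0$, all integers $l\geq0$ and all $t\in\R$,
\begin{equation}\label{error}
\norm{\partial_{t}^{l}\Lambda(\phi_{k})(v,t,\cdot)}_{H^{s}_{x}}\leq C(k,s,l)\,v^{2k+l}e^{-2\sqrt2|t|v}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.2]{M1}, corrected as in Remark \ref{corr} and with sharper estimates. There, the limits are taken in $H^{1}_{x}\times L^{2}_{x}$, the error in the shift is $o(v|\ln v|^{3})$, and the right side of \eqref{error} has the additional factor $(|t|v+\ln v^{-2})^{n_{k}}$.

\begin{remark}\label{corr}
The statement printed in \cite{M1} contains two slips. First, the primes on the kinks are missing in the limits for $\partial_{t}\phi_{k}$; they are present when the theorem is quoted in \cite{M2}. Second, the main term of $e_{v,k}$ is printed as $\frac{1}{\sqrt2}\ln\frac{8}{v^{2}}$, because the factor $\frac14$ in $\cosh^{2}z\sim\frac14e^{2z}$ is dropped. We do not prove the formula with $8$, and the functions constructed in \cite{M1} do not satisfy it either: they satisfy \eqref{shift}. This is checked in Appendix \ref{app}.
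\end{remark}

\subsection{Organization of the manuscript}\label{org}

We look for an approximate solution of the form
\[
\phi(t,x)=\Psi\big(y(t),\gamma x-y(t)\big)-\Psi\big(y(t),-\gamma x-y(t)\big),\qquad \ddot y=F(y),
\]
where the unknowns are a profile $\Psi(y,\xi)$ close to $H(\xi)$ and a force $F(y)$. Three choices keep the proof short.
\begin{enumerate}
\item The Lorentz factor $\gamma=(1-v^{2})^{-1/2}$ is constant, although the kinks slow down. The error this causes is no larger than the interaction, and is removed together with it.
\item By conservation of energy, $\dot y^{2}$ is a function of $y$. Hence time disappears from the equation for $(\Psi,F)$, and the solvability condition at each order is a formula for the correction of $F$.
\item Each interaction term is assigned to the kink which occurs in it to the higher power. The term is then localized at that kink, and the single weight $e^{-|\xi|}$ controls all orders.
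\end{enumerate}

In Section \ref{sec2} we derive the equation for $(\Psi,F)$ and invert the linearized operator. Section \ref{sec3} contains the computation of the leading force and the estimates for $y(t)$. In Section \ref{sec4} we solve the equation for $(\Psi,F)$ to every order and deduce Theorem \ref{main}. The appendix is not used in the proof.

\subsection{Notation}

Throughout, $0<v\leq\frac12$ and
\[
\gamma=\frac{1}{\sqrt{1-v^{2}}},\qquad c=\gamma v,\qquad q=q(y)=e^{-2\sqrt2y},\qquad J=\{y\in\R:\ q(y)<c^{2}\}.
\]
Thus $\gamma^{2}=1+c^{2}$, $v<c<2v\leq1$, and $J$ is a half-line contained in $(0,\infty)$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the order of approximation and on the number of derivatives. They never depend on $v$ or on the variables $t,x,y,\xi$. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^{2}(\R,d\xi)$.

For a function $G(y,\xi)$ on $J\times\R$, let
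\[
DG=\partial_{y}G-\partial_{\xi}G,\qquad G^{*}(y,\xi)=G(y,-\xi-2y).
\]
Functions of $y$ alone or of $\xi$ alone, such as $q(y)$ and $H(\xi)$, are regarded as functions on $J\times\R$. If $G$ is smooth and $m$ is positive, both possibly depending on $v$, we write
\[
G=\cO(m)\qquad\text{if}\qquad |\partial_{y}^{i}\partial_{\xi}^{j}G|\lesssim_{i,j}m\ \text{ on }J\times\R\ \text{ for all }i,j\geq0 .
\]
The ordinary symbol $O(m)$ carries no information on derivatives. By the product rule, $\cO(m_{1})\cO(m_{2})=\cO(m_{1}m_{2})$. If $G=\cO(m)$, then $DG=\cO(m)$ and $G^{*}=\cO(m^{*})$.

We use the weights
\[
\rho(\xi)=e^{-|\xi|}\ \leq\ \sigma(\xi)=\min(1,e^{\xi}).
\]
By \eqref{kink}, $H=\cO(\sigma)$ and $H'=\cO(\rho)$. Since $\sigma^{*}\leq e^{-\xi-2y}$, $\sigma^{2}e^{-\xi}=\rho$ and $e^{-2y}\leq\sqrt q<c$, we have
\begin{equation}\label{gain}
\sigma^{2}\sigma^{*}\leq c\,\rho\qquad\text{on }J\times\R .
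\end{equation}

\section{Reduction to a single kink}\label{sec2}

\subsection{The profile equation}

Expanding $U'(\phi)=2\phi-8\phi^{3}+6\phi^{5}$ at $\phi=a-b$, we find
\begin{equation}\label{split}
U'(a-b)=\big(U'(a)+N(a,b)\big)-\big(U'(b)+N(b,a)\big),\qquad N(a,b)=a^{2}b\,(24-30a^{2}+60ab).
\end{equation}

\begin{definition}
For a smooth function $\Psi(y,\xi)$ and a function $F(y)=\cO(q)$, put $W(y)=2\int_{y}^{\infty}F$ and
\begin{equation}\label{R}
R(\Psi,F)=(c^{2}-W)D^{2}\Psi+F\,D\Psi-(1+c^{2})\partial_{\xi}^{2}\Psi+U'(\Psi)+N(\Psi,\Psi^{*}).
\end{equation}
Given a smooth path $y:\R\to J$ and a function $G$ on $J\times\R$, put
\[
[G](t,x)=G\big(y(t),\gamma x-y(t)\big)-G\big(y(t),-\gamma x-y(t)\big).
\]
\end{definition}

\begin{lemma}\label{reduction}
If $\ddot y=F(y)$ and $\dot y^{2}=c^{2}-W(y)$, then $\Lambda([\Psi])=[R(\Psi,F)]$.
\end{lemma}

\begin{proof}
The chain rule gives $\partial_{t}[G]=\dot y\,[DG]$. Hence
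\[
\partial_{t}^{2}[\Psi]=\dot y^{2}[D^{2}\Psi]+\ddot y\,[D\Psi],\qquad \partial_{x}^{2}[\Psi]=(1+c^{2})[\partial_{\xi}^{2}\Psi].
\]
The map $\xi\mapsto-\xi-2y$ exchanges the two points $\pm\gamma x-y$. So \eqref{split} says that $U'([\Psi])=[U'(\Psi)+N(\Psi,\Psi^{*})]$.
\end{proof}

\subsection{Inversion of the linearized operator}

Let $L=-\partial_{\xi}^{2}+U''(H)$. Since $LH'=0$ and $H'>0$, this operator is inverted by two integrations.

\begin{lemma}\label{inverse}
Let $n\geq0$. If $h=\cO(c^{n}q\rho)$ and $\langle h(y,\cdot),H'\rangle=0$ for all $y\in J$, then there is $w=\cO(c^{n}q\rho)$ with $Lw=h$.
\end{lemma}

\begin{proof}
For each $y$, define
\[
I=\int_{-\infty}^{\xi}hH'=-\int_{\xi}^{\infty}hH',\qquad \theta=-\int_{0}^{\xi}\frac{I}{(H')^{2}},\qquad w=H'\theta .
\]
Then $Lw=-\partial_{\xi}\big((H')^{2}\partial_{\xi}\theta\big)/H'=h$.

On each of the half-lines $\xi\leq0$ and $\xi\geq0$, we have $H'\asymp e^{-\beta|\xi|}$ for some $\beta>1$, by \eqref{kink}. Using the first formula for $I$ when $\xi\leq0$ and the second when $\xi\geq0$, we obtain $|I|\lesssim c^{n}q\,e^{-(\beta+1)|\xi|}$. It follows that $|\theta|+|\partial_{\xi}\theta|\lesssim c^{n}q\,e^{(\beta-1)|\xi|}$, and so $|w|+|\partial_{\xi}w|\lesssim c^{n}q\rho$. The equation $\partial_{\xi}^{2}w=U''(H)w-h$ gives the same bound for all higher derivatives in $\xi$. Finally, $\partial_{y}^{i}w$ is given by the same formulas with $h$ replaced by $\partial_{y}^{i}h$, which satisfies the same hypotheses.
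\end{proof}

\section{Auxiliary estimates}\label{sec3}

The first lemma contains the only interaction integral that we need to compute.

\begin{lemma}\label{first}
The function $R_{0}=R(H,0)$ satisfies $R_{0}=\cO(q\rho)$ and $\langle R_{0},H'\rangle=4q+O(q^{2})$.
\end{lemma}

\begin{proof}
Since $D^{2}H=H''=U'(H)$, we have $R_{0}=N(H,H^{*})$, which is $\cO(H^{2}H^{*})$ by \eqref{kink}. Put $z=qe^{-\sqrt2\xi}$. Then $H^{*}=z/\sqrt{1+z^{2}}$, so $0\leq z-H^{*}\leq z^{2}$. In particular $H^{2}H^{*}\leq H^{2}z\leq qe^{-\sqrt2|\xi|}\leq q\rho$, which proves the first claim.

Next, $Hz=q\sqrt{1-H^{2}}$. Therefore
\[
R_{0}=(24H^{2}-30H^{4})z+O(H^{2}z^{2})=q\,(24H-30H^{3})\sqrt{1-H^{2}}+O(q^{2}).
\]
The substitution $\eta=H(\xi)$ gives
\[
\langle R_{0},H'\rangle=q\int_{0}^{1}(24\eta-30\eta^{3})\sqrt{1-\eta^{2}}\,d\eta+O(q^{2})=(8-4)\,q+O(q^{2}).\qedhere
\]
\end{proof}

The second lemma describes the motion under any force close to $8\sqrt2\,q$.

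\begin{lemma}\label{path}
Suppose that $F(y)=\cO(q)$ and $F=8\sqrt2\,q\,(1+O(c))$. If $v$ is small enough, there are a number
\[
\kappa=\frac{1}{2\sqrt2}\ln\frac{2}{c^{2}}+O(c)
\]
and a smooth path $y:\R\to J$ with $\ddot y=F(y)$ and $\dot y^{2}=c^{2}-W(y)$, such that
\begin{gather}
y(t)\geq c|t|,\qquad |y^{(l)}(t)|\lesssim_{l}c^{l}\quad\text{for all }l\geq1,\label{ybounds}\\
\lim_{t\to+\infty}\big(y(t)-ct\big)=0,\qquad \lim_{t\to-\infty}\big(y(t)+ct\big)=2\kappa,\qquad \lim_{t\to\pm\infty}\dot y(t)=\pm c.\label{ylimits}
\end{gather}
\end{lemma}

\begin{proof}
Integration gives $W=8q(1+O(c))$, so $F=\sqrt2\,W(1+O(c))$. For small $v$ we have $F>0$, and $W$ decreases on $J$ from a value larger than $c^{2}$ to $0$. Thus $W(y_{0})=c^{2}$ for a unique $y_{0}\in J$, and
\[
y_{0}=\frac{1}{2\sqrt2}\ln\frac{8}{c^{2}}+O(c).
\]
Let $Y$ solve $\ddot Y=F(Y)$ with $Y(0)=y_{0}$ and $\dot Y(0)=0$. It is even and strictly convex, and $\dot Y^{2}+W(Y)=c^{2}$ because $W'=-2F$. Hence $Y\geq y_{0}$ and $|\dot Y|<c$, so $Y$ is defined on $\R$. By convexity $Y\to\infty$ as $t\to\infty$. Consequently $p=\dot Y$ increases from $0$ to $c$ on $[0,\infty)$, with $\dot p=\sqrt2(c^{2}-p^{2})(1+O(c))$. Taking $p$ as the variable of integration, we get
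\[
\int_{0}^{\infty}(c-\dot Y)\,dt=\int_{0}^{c}\frac{1+O(c)}{\sqrt2\,(c+p)}\,dp=\frac{\ln2}{\sqrt2}+O(c).
\]
So, as $|t|\to\infty$, the function $Y(t)-c|t|$ decreases to a limit $\kappa=y_{0}-\frac{\ln 2}{\sqrt2}+O(c)$. This number has the stated form, and it is positive for small $v$.

Put $y(t)=Y(t-\kappa/c)$. Then \eqref{ylimits} holds, and $y(t)\geq|ct-\kappa|+\kappa\geq c|t|$. We know that $|\dot y|<c$ and that $|F^{(j)}|\lesssim_{j}c^{2}$ on $J$ for all $j\geq0$. The bounds on $y^{(l)}$ follow by induction, on differentiating $\ddot y=F(y)$.
\end{proof}

\section{Approximate solutions of every order}\label{sec4}

\subsection{Construction of the profile and the force}

\begin{proposition}\label{profile}
For every integer $n\geq0$ there are $u_{n}(y,\xi)=\cO(q\rho)$ and $F_{n}(y)=\cO(q)$ such that
\[
R_{n}:=R(H+u_{n},F_{n})=\cO(c^{n}q\rho).
\]
If $n\geq1$, then moreover $F_{n}=8\sqrt2\,q\,(1+O(c))$.
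\end{proposition}

\begin{proof}
For $n=0$ we take $u_{0}=0$ and $F_{0}=0$, and apply Lemma \ref{first}. Suppose that $u_{n}$ and $F_{n}$ have been constructed.

\medskip\noindent\textbf{Step 1.} (The correction.) Define
\[
f_{n}(y)=\frac{\langle R_{n},H'\rangle}{\norm{H'}_{L^{2}}^{2}},\qquad g_{n}(y)=2\int_{y}^{\infty}f_{n}.
\]
Both functions are $\cO(c^{n}q)$. The function $f_{n}H'+g_{n}H''-R_{n}$ is $\cO(c^{n}q\rho)$, and it is orthogonal to $H'$ because $\langle H'',H'\rangle=0$. By Lemma \ref{inverse}, there is $w=\cO(c^{n}q\rho)$ with
\begin{equation}\label{w}
Lw=f_{n}H'+g_{n}H''-R_{n}.
\end{equation}
We set
\[
u_{n+1}=u_{n}+w=\cO(q\rho),\qquad F_{n+1}=F_{n}+f_{n}=\cO(q).
\]

\noindent\textbf{Step 2.} (The new error.) Write $\Psi_{j}=H+u_{j}$ and $W_{j}=2\int_{y}^{\infty}F_{j}$, so that $W_{n+1}=W_{n}+g_{n}$. We subtract the expressions \eqref{R} for $R_{n+1}$ and $R_{n}$, and use $DH=-H'$ and $D^{2}H=H''$. This gives the identity
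\begin{align}
R_{n+1}={}&R_{n}-f_{n}H'-g_{n}H''+Lw\label{l1}\\
&+(c^{2}-W_{n+1})D^{2}w-c^{2}\partial_{\xi}^{2}w+F_{n+1}Dw+f_{n}Du_{n}-g_{n}D^{2}u_{n}\label{l2}\\
&+U'(\Psi_{n+1})-U'(\Psi_{n})-U''(H)w\label{l3}\\
&+N(\Psi_{n+1},\Psi_{n+1}^{*})-N(\Psi_{n},\Psi_{n}^{*}).\label{l4}
\end{align}
The right side of \eqref{l1} vanishes by \eqref{w}. Since $q<c^{2}$ on $J$, every term of \eqref{l2} is $\cO(c^{n+2}q\rho)$.

For the last two lines, put $a=\Psi_{n}+\tau w$ with $0\leq\tau\leq1$. Uniformly in $\tau$, we have $a-H=\cO(c^{2})$, $a=\cO(\sigma)$ and $a^{*}=\cO(\sigma^{*})$. As $U''$ is a polynomial, \eqref{l3} equals
\[
w\int_{0}^{1}\big(U''(a)-U''(H)\big)\,d\tau=\cO(c^{n+2}q\rho).
\]
The polynomial $N(a,b)$ is divisible by $a^{2}b$, so $\partial_{a}N$ is divisible by $ab$ and $\partial_{b}N$ by $a^{2}$. Also $w=\cO(c^{n}q\sigma)$ and $w^{*}=\cO(c^{n}q\sigma^{*})$. Hence \eqref{l4} equals
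\[
\int_{0}^{1}\big(\partial_{a}N(a,a^{*})\,w+\partial_{b}N(a,a^{*})\,w^{*}\big)\,d\tau=\cO(c^{n}q\,\sigma^{2}\sigma^{*}),
\]
which is $\cO(c^{n+1}q\rho)$ by \eqref{gain}. Thus $R_{n+1}=\cO(c^{n+1}q\rho)$, and the induction is complete.

\medskip\noindent\textbf{Step 3.} (The force.) For $n\geq1$ we have $F_{n}=f_{0}+\dots+f_{n-1}$. By Lemma \ref{first}, $f_{0}=2\sqrt2\,\langle R_{0},H'\rangle=8\sqrt2\,q+O(c^{2}q)$. Each of the other terms is $O(cq)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Apply Proposition \ref{profile} with $n=2k$. Choose $\delta(k)$ so that Lemma \ref{path} applies to $F_{2k}$ for $0<v<\delta(k)$, and let $y(t)$ and $\kappa$ be given by that lemma. Define
\[
\phi_{k}(v,t,x)=[H+u_{2k}](t,x),\qquad e_{v,k}=\frac{2\kappa}{\gamma}.
\]
Since $c=\gamma v$ and $\gamma=1+O(v^{2})$, the formula for $\kappa$ gives \eqref{shift}.

We have $\rho\in L^{2}$, $1\leq\gamma\leq2$ and $y(t)\geq v|t|$. So, for all integers $s\geq0$ and therefore for all real $s\geq0$,
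\begin{equation}\label{sob}
G=\cO(c^{n}q\rho)\quad\Longrightarrow\quad\norm{[G](t,\cdot)}_{H^{s}_{x}}\lesssim_{s}c^{n}q(y(t))\lesssim v^{n}e^{-2\sqrt2|t|v}.
\end{equation}
By Lemma \ref{reduction}, $\Lambda(\phi_{k})=[R_{2k}]$. Because $\partial_{t}[G]=\dot y\,[DG]$, its time derivative of order $l\geq1$ is a finite sum of terms
\[
y^{(l_{1})}\cdots y^{(l_{j})}\,[D^{j}R_{2k}],\qquad l_{1},\dots,l_{j}\geq1,\quad l_{1}+\dots+l_{j}=l .
\]
As $D^{j}R_{2k}=\cO(c^{2k}q\rho)$ for all $j\geq0$, estimate \eqref{error} follows from \eqref{ybounds} and \eqref{sob}.

It remains to prove \eqref{limits}. By \eqref{sob}, the functions $[u_{2k}]$ and $\partial_{t}[u_{2k}]=\dot y\,[Du_{2k}]$ tend to $0$ in $H^{s}_{x}$ as $|t|\to\infty$. The rest of $\phi_{k}$ is
\[
[H]=H_{0,1}(\gamma x-y(t))+H_{-1,0}(\gamma x+y(t)),\qquad\text{with}\quad\partial_{t}[H]=-\dot y\,[H'].
\]
If the path $y(t)$ is replaced by $ct$, these two functions become $K^{+}$ and $\partial_{t}K^{+}$. If it is replaced by $2\kappa-ct$, they become $K^{-}$ and $\partial_{t}K^{-}$. So \eqref{limits} follows from \eqref{ylimits} and the inequality
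\[
\norm{H^{(j)}(\cdot-y_{1})-H^{(j)}(\cdot-y_{2})}_{H^{s}_{x}}\leq|y_{1}-y_{2}|\,\norm{H^{(j+1)}}_{H^{s}_{x}},\qquad j=0,1.\qedhere
\]
\end{proof}

\appendix
\section{Complementary information on the shift}\label{app}

We check that the functions constructed in \cite{M1} satisfy \eqref{shift}, as claimed in Remark \ref{corr}. They are time translates of the functions of \cite[Theorems 4.1 and 5.1]{M1}. Up to terms which vanish as $|t|\to\infty$, the latter consist of two kinks centered at $\pm X(t)$, where
\[
X(t)=\frac{d_{v}(t)}{2}-r(t),\qquad d_{v}(t)=\frac{1}{\sqrt2}\ln\left(\frac{8}{v^{2}}\cosh^{2}(\sqrt2vt)\right).
\]
Here $r$ is even and has a limit $r_{\infty}=O(v^{2}|\ln v|)$ at infinity. The identity $\cosh^{2}z=\frac14e^{2|z|}(1+e^{-2|z|})^{2}$ gives
\begin{equation}\label{dv}
d_{v}(t)=2v|t|+\frac{1}{\sqrt2}\ln\frac{2}{v^{2}}+\sqrt2\,\ln\left(1+e^{-2\sqrt2v|t|}\right).
\end{equation}
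Thus $X(t)=v|t|+B+o(1)$ as $|t|\to\infty$, with $2B=\frac{1}{\sqrt2}\ln\frac{2}{v^{2}}-2r_{\infty}$.

The only time translate of $X$ which equals $vt+o(1)$ as $t\to+\infty$ is $X(t-B/v)$. As $t\to-\infty$, it equals $-vt+2B+o(1)$. The shift of the functions in \cite{M1} is therefore
\[
2B=\frac{1}{\sqrt2}\ln\frac{2}{v^{2}}+O(v^{2}|\ln v|),
\]
in agreement with \eqref{shift}. The constant $8$ enters at the end of the proof of \cite[Theorem 4.1]{M1}, where the constant term of \eqref{dv} is taken to be $\frac{1}{\sqrt2}\ln\frac{8}{v^{2}}$. That number is $d_{v}(0)$, the leading term of the smallest distance between the kinks. It has the same meaning in our construction, where the smallest distance is $2y_{0}/\gamma=\frac{1}{\sqrt2}\ln\frac{8}{v^{2}}+O(v)$.

\end{document}
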